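# Non-monotonic damage and optimal lifetime bounds in a thermodynamical fiber bundle with arbitrary disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the disordered thermodynamic fiber bundle of Virgilii, Petri and Salinas for an arbitrary distribution of dissociation energies. The fraction of intact fibers is monotonic in temperature at every strain if and only if the distribution is symmetric and unimodal. Every asymmetric distribution is also non-monotonic at constant stress. The same stress and strain may occur at infinitely many temperatures, and the Edwards–Anderson parameter always distinguishes these states. We then determine exactly what this parameter implies for the activation time. Among all distributions with given stress, strain and Edwards–Anderson parameter at one temperature, a bimodal one has the smallest strength and the smallest lifetime exponent, at every load and at every equal or higher temperature. Except for degenerate data, every larger exponent also occurs. Higher overlaps give optimal bounds that converge to the true exponent.

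## I. Introduction

Bundles of parallel fibers sharing a load [1,2] are among the few models of fracture in which quenched disorder can be treated analytically [3]. They are also used to study delayed fracture, where thermal fluctuations break a sample loaded below its strength. Most of that work takes breaking to be irreversible [4–6]. If bonds can heal, the loaded sample is instead a metastable state, whose lifetime is set by a free energy barrier. This picture underlies the Thermodynamic Fiber Bundle of Selinger and coworkers [7], as well as models of adhesion clusters [8].

Virgilii, Petri and Salinas [9] introduced random dissociation energies, and analyzed the resulting Disordered Thermodynamic Fiber Bundle (DTFB) for a uniform and a bimodal distribution. In the bimodal case the fraction $\phi$ of intact fibers is non-monotonic in temperature, so the same stress and strain occur at two temperatures. They conjectured that an analog $q$ of the Edwards–Anderson parameter [10] distinguishes such states, and suggested that the difference matters for the activation time. They did not compute this time, and left open the dependence on the form of the disorder.

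We know of no later work that settles these questions. Sharp activation times are available for disordered mean-field magnets [11,12]. They take the disorder distribution as input, however, and a few measurements on an unbroken sample do not provide it.

Here we treat all distributions and prove the following.

1. The fraction $\phi$ is monotonic in temperature at every strain if and only if the disorder is symmetric and unimodal. Any asymmetry also produces non-monotonic behavior at constant stress.
2. Among states of one system with equal stress and strain, of which there may be infinitely many, $q$ decreases strictly with temperature. The only exception is the trivial case in which the states are identical.
3. Stress, strain and $q$, measured at one temperature, determine an explicit bimodal distribution with the lowest possible load curve at that temperature and at all higher ones. Its barrier is the optimal lower bound on the lifetime exponent. The same construction solves the problem for any even number of overlaps.

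At the temperature of the measurement, the third result rests on the classical Chebyshev–Markov method for moment problems [13], or equivalently on Padé bounds for Stieltjes functions [14]. These have long been used for thermodynamic functions [15] and for composites [16]. Our contribution is to identify this structure in the load curve, to carry the bound to other temperatures, and to solve the extremal problem for the lifetime.

Section II defines the model. Sections III and IV treat fixed strain and fixed stress, the latter including the activation time. Section V concerns the Edwards–Anderson parameter, and Sec. VI contains the conclusions.

## II. The DTFB model

There are $N$ fibers of modulus $k>0$, with dissociation energies $D_i\ge0$. A configuration is the set $S$ of intact fibers. At strain $\varepsilon$ its energy is $\sum_{i\in S}(E-D_i)$, where $E=k\varepsilon^2/2$. At temperature $T=1/\beta$ the fibers are independent, and a fiber with dissociation energy $D$ is intact with probability

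$$p=\ell\big(\beta(D-E)\big),\qquad \ell(y)=\frac1{1+e^{-y}}.$$

Brackets denote an average over the distribution $P$ of $D$. This may be any probability measure on $[0,\infty)$, including the empirical distribution of a finite sample. The intact fraction, the Edwards–Anderson parameter and the free energy per fiber are [9]

$$\phi=\langle p\rangle,\qquad q=\langle p^2\rangle,\qquad f=-T\big\langle\ln(1+e^{\beta(D-E)})\big\rangle .$$

The load curve is $s(\varepsilon,T)=\partial f/\partial\varepsilon=k\varepsilon\phi$, and its supremum is the strength. Since $\ell'=\ell(1-\ell)$, the tangent modulus $M=\partial s/\partial\varepsilon$ satisfies

$$M=k\big[\phi-2\beta E(\phi-q)\big],\qquad \phi-q=\big\langle\ell'(\beta(D-E))\big\rangle. \tag{1}$$

A state is called stable if $M>0$.

We regard $\phi$ as a function of $E$ and $T$, defined for all real $E$. If $X$ is independent of $D$ and has distribution function $\ell$, then

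$$\phi(E,T)=\mathrm{Prob}(D>E+TX). \tag{2}$$

The limits in temperature are $\phi(E,0)=P(D>E)+\frac12P(D=E)$ and $\phi(E,\infty)=\frac12$.

## III. The DTFB model at fixed strain

A distribution symmetric about $\mu$ is called unimodal if $P(D>x)$ is convex for $x>\mu$. An atom at $\mu$ is allowed. We show that *$\phi$ is monotonic in $T$ at every strain if and only if $P$ is symmetric and unimodal.*

### A. Symmetric unimodal disorder

For the uniform distribution on $[\mu-a,\mu+a]$, put $d=|\mu-E|$. Since $\ell(y)=\frac12+\frac12\tanh(y/2)$,

$$\phi-\frac12=\frac{\operatorname{sgn}(\mu-E)}{4a}\int_{|d-a|}^{d+a}\tanh\frac{\beta x}{2}\,dx .$$

Thus $\partial_T\phi$ has strictly the sign of $E-\mu$, and $\phi\equiv\frac12$ at $E=\mu$. The same holds for a single atom at $\mu$. By Khinchine's theorem [17], every symmetric unimodal distribution is a mixture of these distributions, so it has the same properties.

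### B. General disorder

We first show that *if $\phi(\mu,T)$ is constant on an interval of temperatures, then $P$ is symmetric about $\mu$.*

The function $\phi$ is analytic in $\beta>0$, so it is constant for all $\beta$. Define the finite signed measure $\Lambda(A)=P(\mu+A)-P(\mu-A)$ on $(0,\infty)$. Then

$$0=\beta\,\partial_\beta\phi=\int_0^\infty\beta x\,\ell'(\beta x)\,\Lambda(dx)\qquad\text{for all }\beta>0 .$$

In the variable $\ln x$ this is a convolution with the kernel $e^t\ell'(e^t)$. The kernel is positive and decays at least exponentially at both ends. Its Fourier transform is therefore analytic in a strip and has only isolated zeros. The Fourier transform of $\Lambda$ in the variable $\ln x$ is continuous, so it must vanish everywhere. Hence $\Lambda=0$.

Now suppose that $\phi(E,\cdot)$ is monotonic for every $E>0$, and let $\mu$ be a median of $P$. For $E>\mu$ we have $\phi(E,0)\le\frac12$, so $\phi(E,\cdot)$ is nondecreasing and at most $\frac12$. For $0<E<\mu$ it is likewise at least $\frac12$. Also, $\phi(0,T)\ge\frac12$ because $D\ge0$. Continuity in $E$ gives $\phi(\mu,T)=\frac12$ for all $T$, so $P$ is symmetric about $\mu$.

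To obtain unimodality, put $\bar F(x)=P(D>x)$. For $E>\mu$ we have just seen that $\phi(E,T)\ge\bar F(E)$. Let $\psi\ge0$ be smooth, with compact support in $(\mu,\infty)$. The variable $X$ has mean zero and variance $\pi^2/3$. By Eq. (2) and Taylor's formula in $L^1$,

$$0\le\int\psi(E)\big[\phi(E,T)-\bar F(E)\big]dE=\frac{\pi^2T^2}{6}\int\bar F\,\psi''\,dE+O(T^3).$$

This is the Sommerfeld expansion in weak form. Letting $T\to0$ gives $\bar F''\ge0$ on $(\mu,\infty)$ in the sense of distributions. Thus $\bar F$ is convex there, which completes the proof.

Non-monotonicity is expressed by strict inequalities, so it persists on an open interval of strains. It occurs, in particular, for every exponential, Weibull, gamma and log-normal distribution. The uniform distribution of Ref. [9] is an exceptional case.

### C. Nearly uniform disorder

The number of extrema has no bound, even close to the uniform distribution on $[0,b]$. Fix $0<E<b/3$ and an integer $m\ge2$. Take the density on $[0,b]$ given by

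$$\varrho(E+x)=\frac1b+\delta\,\chi(x)\operatorname{sgn}(x)\,|x|^m\sin(\ln|x|).$$

Here $\delta>0$ is small, and $\chi$ is smooth, even, supported in $(-E,E)$ and equal to one near zero. For some $a>0$,

$$\begin{aligned}\phi(E,T)-\phi(E,0)&=\int_0^\infty\frac{\varrho(E-x)-\varrho(E+x)}{1+e^{\beta x}}\,dx\\&=-2\delta\,T^{m+1}\operatorname{Im}\big[T^{i}\,\Gamma(z)\eta(z)\big]+O(e^{-a/T}),\end{aligned}$$

where $z=m+1+i$ and $\eta(z)=\sum_{j\ge1}(-1)^{j-1}j^{-z}$. Since $\sum_{j\ge2}j^{-3}<1$, we have $\eta(z)\ne0$. The difference therefore changes sign infinitely often as $T\to0$.

In the same limit, $M\to k[1-3E/b+O(\delta)]>0$. Hence *one pair of stress and strain is realized by stable states at infinitely many temperatures.*

## IV. The DTFB model at fixed stress

### A. Stable branches

A stable branch at stress $\sigma$ is a continuous solution $\varepsilon(T)$ of $s=\sigma$, with $M>0$, on an interval of temperatures. Along it,

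$$\frac{d\phi}{dT}=\frac{k\phi}{M}\,\partial_T\phi . \tag{3}$$

*For symmetric unimodal disorder, $\phi$ is monotonic on every stable branch.* Indeed, $\partial_T\phi$ vanishes only on the line $E=\mu$, and the stress is constant on that line. By the implicit function theorem, a branch either stays on the line or never meets it.

*For every asymmetric distribution, there is an open interval of stresses with a non-monotonic stable branch.* To see this, consider the region $2\beta E\le1$. There Eq. (1) gives $M\ge kq>0$, and $\phi\ge\ell(-\frac12)>\frac13$. On its boundary, $s>\sqrt{kT}/3$. For each $T>9\sigma^2/k$, the region thus contains exactly one state of stress $\sigma$. These states form a stable branch with $\varepsilon<3\sigma/k$, on which $\phi\to\frac12$ as $T\to\infty$.

Define $\mu(T)>0$ by $\phi(\mu(T),T)=\frac12$. For every $a>0$ we have $\phi(aT,T)\to\ell(-a)<\frac12$ as $T\to\infty$, so $\mu(T)/T\to0$. Choose $T_1$ with $\mu(T_1)<2T_1/9$, and set $\sigma^2=k\mu(T_1)/2$. The branch then has $\phi=\frac12$ both at $T_1$ and at infinite temperature.

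If the branch were monotonic, both $\phi$ and $\varepsilon=\sigma/k\phi$ would be constant on $[T_1,\infty)$. By Sec. III B, $P$ would be symmetric. So the branch is non-monotonic, and by continuity so are those at nearby stresses.

For symmetric distributions that are not unimodal, the shape alone does not decide the question. Take equal atoms at $\mu\pm a$.

- If $\mu=a$, then $\phi>\frac12$ for $0<E<a$. The bound $y\ell'(y)\le\frac14$ shows that all these states are stable. At small stress the branch stays among them, and $\phi\to\frac12$ both as $T\to0$ and as $T\to\infty$. It is non-monotonic.
- Let $\mu/a$ be large, and let $y_*$ be the maximum point of the unimodal function $y\ell'(y)$ on $y>0$. A zero of $\partial_T\phi$ with $E\ne\mu$ requires $|E-\mu|<a$, with the two numbers $\beta|\mu\pm a-E|$ on opposite sides of $y_*$. Then $\beta>y_*/2a$ and $\phi-q\ge\ell'(y_*)/2$, so Eq. (1) gives $M<0$. By Eq. (3), as in the unimodal case, all stable branches are monotonic.

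### B. The activation time

The weight of a configuration in the stress ensemble [9] is

$$w(S)=\exp\Big[\beta\sum_{i\in S}D_i+\frac{\beta N^2\sigma^2}{2k|S|}\Big],\qquad w(\emptyset)=\infty .$$

Reference [9] specifies no dynamics, and we use the heat bath. Each fiber carries a Poisson clock of rate one. When clock $i$ rings and the other intact fibers form a set $S$ of size $j$, fiber $i$ is set intact with probability

$$\frac{w(S\cup i)}{w(S)+w(S\cup i)}=\ell\Big(\beta D_i-\frac{\beta N^2\sigma^2}{2kj(j+1)}\Big). \tag{4}$$

The empty configuration is absorbing. Since (4) increases with $j$, two copies driven by the same random numbers remain ordered by inclusion.

Let $t_R$ be the rupture time of the initially intact bundle, and $\tau$ its mean. Put $g(\varepsilon)=f-\sigma\varepsilon$, and define the barrier

$$\Delta=\sup_{0\le\varepsilon'\le\varepsilon}\big[g(\varepsilon)-g(\varepsilon')\big]=\sup_{0\le\varepsilon'\le\varepsilon}\int_{\varepsilon'}^{\varepsilon}\big[s(x,T)-\sigma\big]dx. \tag{5}$$

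An Arrhenius law with this barrier is expected from mean-field metastability [11,12]. We derive it because those theorems concern other Hamiltonians, and because we need a bound for finite samples. For now $P$ is the empirical distribution of a given sample.

Let $\nu_\varepsilon$ be the product measure at fixed strain, and put $\varepsilon_j=N\sigma/kj$. Completing the square gives

$$w(S)\ge e^{-\beta Ng(\varepsilon)}\,\nu_\varepsilon(S),\qquad\text{with equality at }\varepsilon=\varepsilon_{|S|}. \tag{6}$$

Write $w_j=\sum_{|S|=j}w(S)$ and $W_j=\sum_{m>j}w_m$. Equation (6) implies $w_j\le e^{-\beta Ng(\varepsilon_j)}$. For $i\notin S$, the equilibrium flux between $S$ and $S\cup i$ is

$$C(S,i)=\big[1/w(S)+1/w(S\cup i)\big]^{-1}.$$

We first bound the probability of early rupture. Start a process from $w$ conditioned on $|S|>j$, and suppress all jumps out of this set. The process is stationary, and such jumps are attempted at a mean rate of at most $Nw_j/W_j$. Until the first attempt it follows the true dynamics, and the initially intact bundle contains it.

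Take any strain $\varepsilon'$ and any integer $j$ with $1\le j\le N\phi(\varepsilon')-1$. Then $\nu_{\varepsilon'}(|S|>j)\ge1/N$, so Eq. (6) gives $W_j\ge N^{-1}e^{-\beta Ng(\varepsilon')}$. Therefore

$$\mathrm{Prob}(t_R\le t)\le N^2t\,\exp\big\{-\beta N[g(\varepsilon_j)-g(\varepsilon')]\big\}. \tag{7}$$

For the opposite bound, let $u(S)$ be the mean rupture time from $S$. It increases with $S$, and its largest value is $\tau$. The currents $C(S,i)[u(S\cup i)-u(S)]$ are thus nonnegative. Multiply the backward equation for $u$ by $w(S)$ and sum over $|S|>j$. This shows that the currents between sizes $j$ and $j+1$ add up to $W_j$.

Let $\theta(E)$ be the average of $u$ over $\nu=\nu_\varepsilon$. Differentiating the product measure, as in Russo's formula [18], gives

$$-\theta'(E)=\beta\sum_{S}\sum_{i\notin S}p_i\,\nu(S)\,\big[u(S\cup i)-u(S)\big].$$

The ratio $h_j=\nu(S)/w(S)$ depends only on $j=|S|$, and $h_0=0$. Since $p_i\nu(S)=(1-p_i)\nu(S\cup i)$, we have

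$$p_i\nu(S)/C(S,i)=p_ih_j+(1-p_i)h_{j+1}.$$

Consequently,

$$-\theta'(E)\le\beta\sum_{j=0}^{N-1}W_j\max(h_j,h_{j+1})\le\beta N\sum_{m=1}^Nw_m\max_{j\le m}h_j .$$

Each term of the last sum is at most $e^{\beta N\Delta}$:

- If $\varepsilon_m\ge\varepsilon$, then $h_j\propto\exp(-\beta jE-\beta N^2\sigma^2/2kj)$ increases up to $j=m$. The term equals $\nu(|S|=m)\le1$.
- If $\varepsilon_m<\varepsilon$, Eq. (6) bounds the term by $e^{\beta N[g(\varepsilon)-g(\varepsilon_m)]}$.

We integrate from $E=0$ to $E_1=\max_iD_i+T\ln2N$. At $E_1$ we have $\nu(S\neq\emptyset)\le\frac12$, so $\theta(E_1)\le\tau/2$. At the other end, the probability (4) never exceeds $\ell(\beta D_i)$. Once all clocks have rung, the configuration is therefore contained in one distributed as $\nu_0$. This gives $\tau\le1+\ln N+\theta(0)$. Altogether,

$$\tau\le4N^2\big(1+\beta\max_iD_i+\ln2N\big)\,e^{\beta N\Delta}. \tag{8}$$

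Now draw the $D_i$ independently from a distribution $P$ with finite mean. Almost surely, $\max_iD_i=O(N)$ and the sample free energies converge to $f$. The convergence is uniform, because these functions are continuous, increasing in $\varepsilon\ge0$ and zero at infinity. So the sample barriers converge to $\Delta(P)$.

If $\Delta(P)>0$, the supremum in (5) is attained at strains $0<\varepsilon_-<\varepsilon_+$, with $s=\sigma$ at both. We use Eq. (7) with $\varepsilon'=\varepsilon_-$ and $j=\lfloor N\sigma/k\varepsilon_+\rfloor$. If $\Delta(P)=0$, we use $\tau\ge1$. In both cases, together with Eq. (8),

$$\lim_{N\to\infty}\frac TN\ln\tau=\Delta(P)\qquad\text{almost surely}. \tag{9}$$

## V. The Edwards–Anderson parameter

### A. States with equal stress and strain

The function $\ell'(y)$ decreases strictly with $|y|$. By Eq. (1), $\phi-q$ increases strictly with $T$ at fixed strain. The only exception is $P=\delta_E$, for which $p=\frac12$ at all temperatures.

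States with equal stress and strain have equal $\phi$. Hence *$q$ distinguishes all such states, and the colder state has the larger $q$.* This proves the conjecture of Ref. [9] for every distribution.

A larger $q$ need not mean a longer life, however. Take $k=1$ and $P=0.6\,\delta_0+0.4\,\delta_1$. At $\varepsilon=\sqrt2$ and $T=1/\ln2$,

$$\phi=\tfrac25,\qquad\partial_T\phi>0,\qquad M=\tfrac25-\tfrac7{15}\ln2>0 .$$

Every pair $(\varepsilon,\phi)$ near $(\sqrt2,\frac25)$ is therefore realized by a stable hot state, with $\Delta/T$ bounded away from zero and infinity.

As $T\to0$, the load curve tends to $0.4\,\varepsilon$ for $\varepsilon<\sqrt2$ and to zero beyond, and its maximum approaches the same pair $(\sqrt2,\frac25)$. A stable cold state just below the maximum has $\Delta/T$ as small as we please. A cold state at fixed $\varepsilon<\sqrt2$ has $\Delta/T\to\infty$. By Eq. (9), either of two states with equal stress and strain can live exponentially longer than the other. We now determine what $q$ does imply.

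### B. The weakest distribution

Fix a temperature $T_0$ and a strain $\varepsilon_0>0$, with $E_0=k\varepsilon_0^2/2$. From here on,

$$p=\ell\big((D-E_0)/T_0\big)\in[p_0,1),\qquad p_0=\ell(-E_0/T_0),$$

and we identify $P$ with the distribution of $p$. The overlaps $q_j=\langle p^j\rangle$ begin with $q_1=\phi$ and $q_2=q$. They obey $\partial_Eq_j=-j(q_j-q_{j+1})/T_0$. Knowing $q_1,\dots,q_{2n}$ is thus equivalent to knowing the stress and its first $2n-1$ strain derivatives at one point.

Call a distribution of finite mean *compatible* if it has the given $q_1,\dots,q_{2n}$. We show that *there is a compatible distribution $P_n$, with at most $n$ atoms apart from one at $D=0$, such that every compatible $P$ satisfies*

$$s_P(\varepsilon,T)\ge s_{P_n}(\varepsilon,T)\qquad\text{for all }\varepsilon>0,\ T\ge T_0. \tag{10}$$

*If $P\ne P_n$, equality holds only at $(\varepsilon_0,T_0)$.*

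The data fix the moments up to order $2n-1$ of the measure $\rho=(p-p_0)P$ on $(p_0,1)$. Suppose first that $\rho$ has $r<n$ support points $p_j$. Then $(p-p_0)\prod_j(p-p_j)^2$ has zero average for every compatible distribution. This fixes the support, the overlaps fix the weights, and $P_n=P$ is the only compatible distribution.

Otherwise we use Gauss quadrature [19]. There is a unique positive measure $\sum_{j=1}^n\rho_j\delta_{p_j}$ with the same moments as $\rho$ up to order $2n-1$, and its nodes lie in $(p_0,1)$. Put $\pi_n(p)=\prod_j(p-p_j)$. Let $P_n$ give weight $\rho_j/(p_j-p_0)$ to $p_j$, and the remaining weight to $p_0$.

Any polynomial $Q$ of degree at most $2n$ has the form $Q(p_0)+(p-p_0)\tilde Q(p)$, with $\deg\tilde Q\le2n-1$. So $Q$ has the same average under $P$ and $P_n$. Taking $Q=\pi_n^2$ shows that the weight at $p_0$ is nonnegative. Thus $P_n$ is a compatible probability distribution, and it depends only on the data.

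Now let $E\ne E_0$ be any real number. Put $\lambda=e^{(E-E_0)/T_0}$ and $\zeta=\lambda/(\lambda-1)$, which lies outside $[0,1]$. At $(E,T_0)$ a fiber is intact with probability

$$F(p)=\frac{p}{p+\lambda(1-p)}=F(p_0)+(p-p_0)G(p),\qquad G(p)=\frac{\zeta(\zeta-1)}{(\zeta-p)(\zeta-p_0)}>0 .$$

If $R$ is a polynomial of degree at most $n$ with $R(\zeta)=1$, then $(p-p_0)(1-R^2)G$ is a polynomial of degree at most $2n$. Therefore

$$\phi_P(E,T_0)-\phi_{P_n}(E,T_0)=\big\langle(p-p_0)R^2G\big\rangle_P-\big\langle(p-p_0)R^2G\big\rangle_{P_n}. \tag{11}$$

For $R=\pi_n/\pi_n(\zeta)$ the last term vanishes. The difference is then nonnegative. It is zero only if $P$ is supported on $p_0,\dots,p_n$, which forces $P=P_n$. This proves (10) at $T_0$.

For $T>T_0$ we use the self-decomposability of the logistic distribution [20]. The characteristic function of $TX$ is $\pi\omega T/\sinh(\pi\omega T)$. Its ratio to that of $T_0X$ is the Fourier transform of the positive probability density

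$$K(x)=\frac{\sin(\pi T_0/T)}{2\pi T_0\,[\cosh(x/T)+\cos(\pi T_0/T)]}.$$

This follows from the standard integral

$$\int_{-\infty}^\infty\frac{e^{i\omega x}\,dx}{\cosh x+\cos a}=\frac{2\pi\sinh a\omega}{\sin a\,\sinh\pi\omega},\qquad0<a<\pi .$$

By Eq. (2),

$$\phi(E,T)=\int K(x)\,\phi(E+x,T_0)\,dx. \tag{12}$$

We proved the inequality at $T_0$ for all real $E$, so it passes to $T$. It is strict there unless $P=P_n$. This completes the proof of (10).

For $n=1$, and $P\ne\delta_0$, the result is $P_1=(1-c)\delta_0+c\,\delta_{D_2}$, with

$$p_1=\frac{q-p_0\phi}{\phi-p_0},\qquad c=\frac{\phi-p_0}{p_1-p_0},\qquad D_2=E_0+T_0\ln\frac{p_1}{1-p_1}. \tag{13}$$

The bimodal family with one atom at zero, chosen in Ref. [9] as a solvable example, is thus *the weakest disorder compatible with the measured stress, strain and $q$.* Its intact fraction at $T_0$ is $F(p_0)+(\phi-p_0)G(p_1)$. At fixed $\phi$, this increases with $q$ at every strain beyond $\varepsilon_0$.

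The condition $T\ge T_0$ in (10) cannot be dropped. At $E_0$ and $T=T_0/\gamma$, with $\gamma>1$, a fiber is intact with probability

$$H(p)=\tfrac12+\tfrac12\tanh\big[\gamma\operatorname{artanh}(2p-1)\big],\qquad H'''(\tfrac12)=8\gamma(1-\gamma^2)<0 .$$

If $E_0$ and all the $D$ are small, then $H'''<0$ throughout the relevant range of $p$. Quadratic Hermite interpolation at $p_0,p_1,p_1$ has remainder $H'''(\xi)(p-p_0)(p-p_1)^2/6\le0$. The inequality between $P$ and $P_1$ is then reversed.

### C. Optimal bounds on the activation time

By Eqs. (5) and (10), $P_n$ minimizes the strength and the barrier at once, for every $\sigma>0$ and $T\ge T_0$. It is the unique minimizer of the barrier whenever $\Delta(P_n)>0$. Moreover, *unless $P_n$ is the only compatible distribution,*

$$\Big\{\lim_{N\to\infty}\frac TN\ln\tau\ :\ P\text{ compatible}\Big\}=\big[\Delta(P_n),\infty\big). \tag{14}$$

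It remains to show that all larger values occur. A compatible $P\ne P_n$ has at least $n+1$ support points in $(p_0,1)$, since otherwise the construction would return $P$ itself. The vector $\mathbf q=(q_1,\dots,q_{2n})$ is then interior to the convex hull of the curve $\mathbf v(p)=(p,\dots,p^{2n})$, $p_0\le p<1$. If it were not, a supporting hyperplane would give a nonzero polynomial of degree at most $2n$, nonnegative on $[p_0,1)$ and with $n+1$ double zeros.

So there is an $\alpha>0$ such that $[\mathbf q-\alpha\mathbf v(p)]/(1-\alpha)$ lies in the convex hull for every $p\in[p_0,1)$. This gives compatible distributions with weight at least $\alpha$ at an arbitrarily large energy $D_*$. They have $s\ge\alpha k\varepsilon/2$ for $E\le D_*$, so their barriers diverge as $D_*\to\infty$. Finally, $\Delta$ is continuous along mixtures of two distributions, because $f$ is bounded and linear in $P$. Mixing with $P_n$ gives all intermediate values and proves (14).

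If a bound $D\le D_{\max}$ is known, we can also place the fixed node at $D_{\max}$. The factor that replaces $p-p_0$ in Eq. (11) is then nonpositive, and the same argument gives the highest load curve. The compatible exponents fill the closed interval between the two extremal barriers.

The lower bound also applies to each finite sample. Suppose that its overlaps are measured at $(\varepsilon_0,T_0)$, and that it is then held at temperature $T_0$ under the stress $\sigma=k\varepsilon_0\phi$. Equations (7) and (10) give, for every integer $1\le j\le N\phi-1$,

$$\mathrm{Prob}(t_R\le t)\le N^2t\,\exp\Big\{-\frac N{T_0}\int_{\varepsilon_0}^{N\sigma/kj}\big[s_{P_n}(\varepsilon,T_0)-\sigma\big]d\varepsilon\Big\}. \tag{15}$$

For $n=1$, the right side involves only $N$, $k$, the time, the temperature, and the measured stress, strain and tangent modulus.

Finally, the bounds converge as more overlaps of a given $P$ are measured. Since $P_{n+1}$ is compatible with the first $2n$ overlaps, $\Delta(P_n)$ is nondecreasing in $n$. In Eq. (11), take $R(p)=\mathcal T_n(2p-1)/\mathcal T_n(2\zeta-1)$, where $\mathcal T_n$ is the Chebyshev polynomial. With $y=|E-E_0|/T_0$, we have $|2\zeta-1|=\coth(y/2)$, so $|\mathcal T_n(2\zeta-1)|\ge\frac12\coth^n(y/4)$. Dropping the last term of (11) gives

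$$0\le\phi_P(E,T_0)-\phi_{P_n}(E,T_0)\le4\tanh^{2n}\!\Big(\frac{|E-E_0|}{4T_0}\Big)\,\phi_P(E,T_0).$$

Suppose that $\Delta(P)>0$ at $T_0$. Let $L$ be the largest value of $|E-E_0|$ on the interval $[\varepsilon_-,\varepsilon_+]$ that realizes this barrier. Integrating over the interval, we obtain

$$0\le\Delta(P)-\Delta(P_n)\le4\tanh^{2n}\!\Big(\frac L{4T_0}\Big)\big[\Delta(P)+\sigma(\varepsilon_+-\varepsilon_-)\big]. \tag{16}$$

The convergence is therefore geometric at $T_0$. By Eq. (12) and dominated convergence, $\Delta(P_n)\to\Delta(P)$ also at every higher temperature.

## VI. Conclusions

The non-monotonic damage found in Ref. [9] for bimodal disorder is the general rule. At fixed strain it is absent only for symmetric unimodal distributions, and every asymmetric distribution displays it at fixed stress as well. Infinitely many temperatures can share one stress and strain, and the Edwards–Anderson parameter always distinguishes them.

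This parameter does not fix the activation time, and in general neither does any finite number of overlaps. What the overlaps provide is a guaranteed lifetime. For given $\phi$ and $q$, its optimal exponent is that of the bimodal bundle (13), at all loads and at all temperatures not below that of the measurement. Further overlaps raise the guarantee toward the true value.

The results assume equal moduli and equal load sharing, and the statements about lifetimes assume heat-bath kinetics. The lifetime bounds are optimal in the exponent, and we make no such claim for the prefactors. The extremal problem at temperatures below that of the measurement remains open.
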